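\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, palatino}
\usepackage{enumerate}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\rc}{\operatorname{rc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{The radius of comparison of continuous fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we bound the radius of comparison of a unital $\C(X)$-algebra in terms of its fibers and the dimension of $X$. For trivial fields, this proves the conjecture of Phillips that $\rc(\C(X)\otimes A)\leq \rc(A)+\frac12\dim X+1$. When $A$ has no finite dimensional representations, we show that in fact $\rc(\C(X)\otimes A)=\rc(A)$ for every $X$. As part of the proof, we compute the radius of comparison of every unital commutative C$^*$-algebra.
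\end{abstract}

\maketitle

\section*{Introduction}

The radius of comparison $\rc(A)$ of a unital C$^*$-algebra $A$ measures how much larger the rank of one positive element has to be than the rank of another in order to force Cuntz subequivalence. It was introduced by Toms (\cite{Tflat}), and it distinguishes simple nuclear C$^*$-algebras that have the same Elliott invariant (\cite{Tfamily}). It behaves like a dimension. It is at most $\frac12\dim Y$ for the algebra $\C(Y)$, and a recent preprint identifies it with half of the mean dimension for the crossed product by a minimal homeomorphism (\cite{OAI}).

Any notion of dimension should come with an estimate for products with a space. For the radius of comparison, the expected estimate was formulated by Phillips (see \cite[Conjecture 1.1]{AA}). He conjectured that
\begin{equation}\label{conj}
\rc(A)\leq \rc(\C(X)\otimes A)\leq \rc(A)+\tfrac12\dim X+1
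\end{equation}
for every stably finite unital C$^*$-algebra $A$ and every compact metric space $X$. Asadi and Asadi-Vasfi proved the first inequality in \cite{AA}. They verified the second one when $\dim X=0$, when $A$ is $\mathcal Z$-stable and residually stably finite, for a class of AH algebras, and for $A=M_n(\C(Y))$ under hypotheses on the rational cohomological dimensions of $X$, $Y$ and $X\times Y$. More recently, Seth and Vilalta showed that $\C(X,A)$ is pure whenever $A$ is pure and residually stably finite (\cite{SV}), in which case both radii are zero.

Even for commutative $A$, the known estimates do not give \eqref{conj}. Elliott and Niu proved that $\rc(\C(Y))\geq\frac12(\dim_{\mathbb Q}Y-4)$, where $\dim_{\mathbb Q}$ is the rational cohomological dimension (\cite{EN}). Phillips proved that $\rc(\C(Y))\geq\frac12(\dim Y-7)$, and left open whether this constant can be improved (\cite{Ph}). For a finite complex of large even dimension, these results leave two possible values.

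Our approach shares a theme with the work of Antoine, Bosa and Perera on the Cuntz semigroup of continuous fields (\cite{ABP}). Their idea is to treat Cuntz comparison in a $\C(X)$-algebra as a gluing problem. A subequivalence in one fiber persists, up to a small error, on a neighborhood, and the local subequivalences are then joined along a closed set of smaller dimension. They carry this out when $X$ is one dimensional and the fibers have stable rank one and trivial $K_1$ for all ideals, and conclude that comparison is decided in the fibers (\cite[Theorem 2.6]{ABP}). We show that a gap between the ranks can take the place of the hypotheses on the stable rank and on $K_1$, in every finite dimension. The outcome is Theorem \ref{main}: if $X$ is compact, metrizable and finite dimensional, $A$ is a unital $\C(X)$-algebra, and $m\leq\infty$ is the least dimension of an irreducible representation of $A$, then
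\[
\sup_{x\in X}\rc(A_x)\leq\rc(A)\leq\sup_{x\in X}\rc(A_x)+\frac{\lfloor \frac12\dim X\rfloor+1}{m}\,.
\]
We do not assume that $A$ is separable or exact, nor that the field is continuous. The conjecture follows at once (Corollary \ref{phillips}). The upper bound is attained for every $m$ and every odd value of $\dim X$. We also obtain that $\rc(\C(X)\otimes A)=\rc(A)$ for all compact Hausdorff spaces $X$ if $A$ has no finite dimensional representations, for instance if $A$ is simple and infinite dimensional (Corollary \ref{trivial}).

Gluing by itself loses a multiplicative constant that depends on $\dim X$. This loss is negligible for elements of very small rank. Outside a subhomogeneous quotient, every positive element is approximately a sum of such elements, and we insert the summands into the larger element one at a time, without accumulating errors. The problem is thereby reduced to the subhomogeneous quotients of $A$ (Theorem \ref{reduction}).

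To deal with these quotients we need a sharp result in the commutative case. We prove in Theorem \ref{commutative} that, for a finite dimensional compact Hausdorff space $Y$,
\[
\rc(\C(Y))=\max\{c(Y)-1,0\}\,,
\]
where $c(Y)$ is the largest $k$ such that some vector bundle on a closed subset of $Y$ has nonzero $k$th Chern class. Moreover, $c(Y)=\frac12(\dim Y-1)$ if $\dim Y$ is odd, and $\rc(\C(Y))\geq\frac12(\dim Y-4)$ for every $Y$. This inequality is optimal, and it implies the lower bounds of \cite{EN} and \cite{Ph}.

\section{Preliminaries}

\subsection{Cuntz semigroup}
For positive elements $a,b$ of a C$^*$-algebra $D$, we write $a\preceq b$ if $a$ is a norm limit of elements $t^*bt$ with $t\in D$, and $a\sim b$ if $a\preceq b\preceq a$. The classes $[a]$ of the elements of $(A\otimes\K)_+$ form the ordered semigroup $\Cu(A)$. Increasing sequences in $\Cu(A)$ have suprema, and these are compatible with addition. Each element is the supremum of a sequence of classes from $M_\infty(A)_+$ that is increasing for the compact containment relation $\ll$. We refer to \cite{CEI, APT} for these facts, and for the following ones.

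The set $\{a\in D_+\mid a\preceq b\}$ is closed, and it contains the positive elements of $\overline{bDb}$. In particular, $a\preceq b$ if $(a-\epsilon)_+\preceq b$ for all $\epsilon>0$. We have $v^*v\sim vv^*$ and $[a+b]\leq[a]+[b]$. For $a,c\in D_+$,
\begin{equation}\label{cut}
a\leq c+\epsilon 1\quad\implies\quad (a-\epsilon)_+\preceq c\,,
\end{equation}
because $(a-\epsilon)_+^3\leq(a-\epsilon)_+c(a-\epsilon)_+$. We shall also need approximate complements.

\begin{proposition}\label{O5}{\rm (\cite[Section 7]{RW})}
If $u'\ll u\leq w$ in $\Cu(A)$, then there is $z\in\Cu(A)$ such that $u'+z\leq w\leq u+z$.
\end{proposition}

\subsection{Radius of comparison}
Let $A$ be unital, and let $\QT(A)$ be the compact space of its normalized $2$-quasitraces, extended to $M_\infty(A)$ without normalization. For $\tau\in\QT(A)$, the formula $d_\tau(a)=\lim_n\tau(a^{1/n})$ determines a map $\Cu(A)\to[0,\infty]$ that preserves addition, order and suprema of increasing sequences. The function $\tau\mapsto\tau(a)$ is continuous for $a\in M_\infty(A)_+$, and $\tau\mapsto d_\tau(w)$ is lower semicontinuous for $w\in\Cu(A)$. The quasitraces that vanish on a closed ideal $I$ are those that come from $A/I$. See \cite{BH, ERS}.

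Given $r\geq0$, the algebra $A$ has \emph{$r$-comparison} if $a\preceq b$ whenever $a,b\in M_\infty(A)_+$ satisfy
\[
d_\tau(a)+r<d_\tau(b)\quad\text{for all }\tau\in\QT(A)\,.
\]
The \emph{radius of comparison} $\rc(A)$ is the infimum of all such $r$, and is $\infty$ if there is none (\cite{Tflat}). We use this definition for all unital C$^*$-algebras, whether or not they are stably finite, and we put $\rc(0)=0$. The algebra $\C(Y,M_j)$ has $r$-comparison exactly when $a\preceq b$ follows from $\rank a(y)+jr<\rank b(y)$ for all $y\in Y$. Hence $\rc(\C(Y,M_j))=\rc(\C(Y))/j$.

The next two lemmas are standard (cf. \cite[Section 3.2]{BRTTW}). We give the proofs because we make no finiteness assumptions on quotients.

\begin{lemma}\label{compact}
Let $A$ be unital, let $a\in M_\infty(A)_+$ and $r\geq 0$, and let $\mathcal T\subseteq\Cu(A)$ be nonempty and upwards directed. Suppose that for each $\tau\in\QT(A)$ there is $w\in\mathcal T$ with $d_\tau(a)+r<d_\tau(w)$. Then, for each $\epsilon>0$, there is $w\in\mathcal T$ such that $d_\tau((a-\epsilon)_+)+r<d_\tau(w)$ for all $\tau\in\QT(A)$.
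\end{lemma}
\begin{proof}
Put $f(t)=\min\{t/\epsilon,1\}$, so that $d_\tau((a-\epsilon)_+)\leq\tau(f(a))\leq d_\tau(a)$. The sets $\{\tau\mid\tau(f(a))+r<d_\tau(w)\}$, for $w\in\mathcal T$, form an upwards directed open cover of $\QT(A)$. By compactness, one of them is all of $\QT(A)$.
\end{proof}

\begin{lemma}\label{quotient}
Let $A$ be a unital C$^*$-algebra with $r$-comparison.
\begin{enumerate}[\rm(i)]
\item If $u,w\in\Cu(A)$ and $d_\tau(u)+r<d_\tau(w)$ for all $\tau\in\QT(A)$, then $u\leq w$.
\item Every quotient of $A$ has $r$-comparison.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Write $w=\sup_n[b_n]$, where $b_n\in M_\infty(A)_+$ and the classes increase. Let $a\in M_\infty(A)_+$ satisfy $[a]\leq u$, and let $\epsilon>0$. By Lemma \ref{compact} and $r$-comparison, $(a-\epsilon)_+\preceq b_n$ for some $n$. Thus $[a]\leq w$, and it follows that $u\leq w$.

(ii): Let $\pi\colon A\to A/I$ be a quotient map. Suppose that $a,b\in M_\infty(A)_+$ and that $d_\sigma(\pi(a))+r<d_\sigma(\pi(b))$ for all $\sigma\in\QT(A/I)$. Then Lemma \ref{compact} applies to $\mathcal T=\{[b]+[c]\mid c\in M_\infty(I)_+\}$. Indeed, we can take $c=0$ if $\tau$ vanishes on $I$, and otherwise $d_\tau$ is unbounded on $\mathcal T$. So for each $\epsilon>0$ there is $c\in M_\infty(I)_+$ with $(a-\epsilon)_+\preceq b\oplus c$. Applying $\pi$, we get $\pi(a)\preceq\pi(b)$.
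\end{proof}

\subsection{$\C(X)$-algebras}
Let $X$ be a compact Hausdorff space. A unital \emph{$\C(X)$-algebra} is a unital C$^*$-algebra $A$ with a unital $^*$-homomorphism from $\C(X)$ to its center. For a closed set $Y\subseteq X$, the quotient $A(Y)=A/\C_0(X\setminus Y)A$ is a $\C(Y)$-algebra. The \emph{fibers} of $A$ are the algebras $A_x=A(\{x\})$, and those of $A(Y)$ are the $A_x$ with $x\in Y$. For $a\in A\otimes\K$, we denote by $a(x)$ its image in $A_x\otimes\K$. The function $x\mapsto\|a(x)\|$ is upper semicontinuous and has supremum $\|a\|$. Continuous fields are the $\C(X)$-algebras for which these functions are continuous. Every irreducible representation of $A$ factors through a fiber. See \cite{Bl} and \cite[Section 1]{ABP}.

\subsection{Finite dimensional representations}\label{findim}
Let $A$ be unital. For $k\geq1$, let $I_k$ be the intersection of the kernels of the irreducible representations of $A$ of dimension less than $k$, with $I_k=A$ if there are none. These are precisely the irreducible representations of $A/I_k$. The space $\Prim_j(A)$ of kernels of $j$-dimensional irreducible representations is locally compact and Hausdorff. The algebra $I_j/I_{j+1}$ consists of the sections vanishing at infinity of a locally trivial $M_j$-bundle over it (\cite[3.6.3, 3.6.4]{Dix}, \cite[Theorem 3.2]{Fell}).

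If this bundle is trivial over an open set $U$, then $\C_0(U,M_j)$ is an ideal of $A/I_{j+1}$, so each element of $A$ defines a continuous function $U\to M_j$. We call a compact subset $K$ of such a set $U$ \emph{trivializing}. Restriction to $K$ gives a surjection $A\to\C(K,M_j)$.

\subsection{Dimension theory}
We denote by $\dim$ the covering dimension, with $\dim\emptyset=-1$, and by $H^*$ the \v Cech cohomology with integer coefficients. Vector bundles are complex. We use the following classical results, in which $Y$ is a compact Hausdorff space and $X$ is a compact metrizable space. For the first two, see \cite{Eng, Pears}.
\begin{enumerate}
\item[(D1)] If $\dim X\leq n$, then every open cover of $X$ has a finite open refinement $\{U_i\}$ of multiplicity at most $n+1$. Further, there is an open cover $\{V_i\}$ with $\overline{V_i}\subseteq U_i$ and $\dim(\bigcup_i\partial V_i)\leq n-1$.
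\item[(D2)] Let $n\geq1$. Then $\dim Y<n$ if and only if every map from a closed subset of $Y$ to $S^{n-1}$ extends to $Y$, if and only if the nowhere vanishing maps are dense in $\C(Y,\mathbb R^n)$.
\item[(D3)] (Hopf's extension theorem, \cite{Dow}.) Let $n\geq2$, suppose that $\dim Y\leq n$, and let $Y_0\subseteq Y$ be closed. A map $Y_0\to S^{n-1}$ extends to $Y$ if the composition $H^{n-1}(S^{n-1})\to H^{n-1}(Y_0)\to H^n(Y,Y_0)$ is zero.
\item[(D4)] (Hurewicz's formula, \cite{Mor}, \cite[Section 3.3]{Eng}.) If $p\colon Y\to X$ is continuous and $\dim p^{-1}(x)\leq k$ for all $x$, then $\dim Y\leq\dim X+k$.
\end{enumerate}

We also need a selection theorem. A family $\mathcal S$ of subsets of a space $\Omega$ is \emph{equi-$LC^n$} if, for each point of $\bigcup\mathcal S$ and each neighborhood $V$ of it, there is a neighborhood $W$ of it such that every map $S^i\to W\cap S$, with $i\leq n$ and $S\in\mathcal S$, is null-homotopic in $V\cap S$. A map $\Phi\colon Y\to\mathcal S$ is \emph{lower semicontinuous} if $\{y\mid\Phi(y)\cap V\neq\emptyset\}$ is open for all open sets $V\subseteq\Omega$.

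\begin{theorem}\label{michael}{\rm (\cite[Theorem 1.2]{Mic})}
Let $\Omega$ be completely metrizable, and let $\mathcal S$ be an equi-$LC^n$ family of nonempty, closed, $n$-connected subsets of $\Omega$. Let $Y$ be a compact Hausdorff space with $\dim Y\leq n+1$, and let $\Phi\colon Y\to\mathcal S$ be lower semicontinuous. Then every continuous selection of $\Phi$ on a closed subset of $Y$ extends to a continuous selection on $Y$.
\end{theorem}

\section{Gluing of local subequivalences}

In this section we reduce comparison in a $\C(X)$-algebra to comparison in its fibers and in its subhomogeneous quotients. The first step resembles the proof of \cite[Theorem 2.6]{ABP}. In place of an appeal to the vanishing of $K_1$, we join the local solutions through an additional one that is almost orthogonal to all of them. For other uses of orthogonality over finite dimensional spaces, see \cite{BK, HRW}. Put
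\[
N_n=\tfrac12(n+1)(n+2)\,,\quad\text{so that}\quad N_n=N_{n-1}+n+1\,.
\]

\begin{proposition}\label{glue}
Let $X$ be a compact metrizable space with $\dim X\leq n$, and let $A$ be a unital $\C(X)$-algebra whose fibers have $r$-comparison. Suppose that $a,b\in(A\otimes\K)_+$ satisfy
\[
N_n\,d_\tau(a(x))+r<d_\tau(b(x))\quad\text{for all }x\in X\text{ and }\tau\in\QT(A_x)\,.
\]
Then $a\preceq b$.
\end{proposition}
\begin{proof}
We use induction on $n$. If $n=-1$, then $A=0$ and there is nothing to prove. Let $n\geq0$, put $D=A\otimes\K$, assume that $\|a\|\leq1$, and fix $0<\epsilon<1$.

Let $x\in X$. By Lemma \ref{quotient}(i), we have $a(x)^{1/3}\sim a(x)\preceq b(x)$. Hence there is $t\in D$ such that $v=b^{1/2}ta^{1/3}$ satisfies $\|(a-v^*v)(x)\|<\epsilon$. This inequality persists on a neighborhood of $x$. Notice that $v\in\overline{bD}$ and $vv^*\sim v^*v\preceq a$. By (D1), we obtain an open cover $U_1,\dots,U_q$ of multiplicity at most $n+1$ and elements $v_i\in\overline{bD}$ such that
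\[
v_iv_i^*\preceq a\quad\text{and}\quad\|(a-v_i^*v_i)(x)\|<\epsilon\ \text{ for }x\in U_i\,.
\]
We also obtain an open cover $V_1,\dots,V_q$ with $\overline{V_i}\subseteq U_i$ such that the closed set $Y=\bigcup_i\partial V_i$ has dimension at most $n-1$.

Choose continuous functions $f_i\colon X\to[0,1]$ that are $1$ on $\overline{V_i}$ and $0$ outside $U_i$. Define
\[
h=\sum_if_iv_iv_i^*\,,\qquad g=(1-\epsilon^{-2}h)_+\,,\qquad c=gbg\,,
\]
where $g$ is formed in the unitization of $D$. Since $h\in\overline{bDb}$ and $1-g\in\C^*(h)$, we have $c\in\overline{bDb}$. The inequality $b\leq2gbg+2(1-g)b(1-g)$ shows that $[b]\leq[c]+[h]$. At most $n+1$ of the functions $f_i$ are nonzero at any given point, so
\[
[b(x)]\leq[c(x)]+(n+1)[a(x)]\quad\text{for all }x\in X\,.
\]
The hypothesis forces $d_\tau(a(x))$ to be finite. Therefore
\[
N_{n-1}\,d_\tau(a(x))+r<d_\tau(c(x))\quad\text{for all }x\in X\text{ and }\tau\in\QT(A_x)\,.
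\]
By the induction hypothesis, the image of $a$ in $A(Y)\otimes\K$ is Cuntz subequivalent to that of $c$. Thus there are $w\in\overline{cD}$ and an open set $W_0\supseteq Y$ such that
\[
\|(a-w^*w)(x)\|<\epsilon\quad\text{for }x\in W_0\,.
\]
(If $Y$ is empty, take $w=0$ and $W_0=\emptyset$.) As $w\in\overline{gD}$ and $ghg\leq\epsilon^2g^2$, we have $w^*hw\leq\epsilon^2w^*w$. If $x\in W_0\cap V_i$, then $(v_iv_i^*)(x)\leq h(x)$ and $\|w(x)\|^2\leq2$, whence
\begin{equation}\label{orth}
\|(v_i^*w)(x)\|^2\leq\|(w^*hw)(x)\|\leq2\epsilon^2\,.
\end{equation}

For $1\leq i\leq q$, put $W_i=V_i\setminus\bigcup_{j<i}\overline{V_j}$. These open sets are pairwise disjoint and cover $X\setminus Y$. Let $\lambda_0,\dots,\lambda_q$ be a partition of unity subordinate to $W_0,\dots,W_q$, and put
\[
u=\lambda_0^{1/2}w+\sum_{i=1}^q\lambda_i^{1/2}v_i\in\overline{bD}\,.
\]
Given $x\in X$, there is $i\geq1$ with $\lambda_0(x)+\lambda_i(x)=1$. In the fiber at $x$ we then have
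\[
u^*u-a=\lambda_0(w^*w-a)+\lambda_i(v_i^*v_i-a)+(\lambda_0\lambda_i)^{1/2}(v_i^*w+w^*v_i)\,.
\]
The first two terms together have norm at most $\epsilon$. The last one vanishes unless $x\in W_0\cap W_i$, in which case it has norm at most $\sqrt2\epsilon$ by \eqref{orth}. Hence $\|u^*u-a\|<3\epsilon$. Since $u^*u\sim uu^*\preceq b$ and $\epsilon$ is arbitrary, we conclude that $a\preceq b$.
\end{proof}

We now remove the constant $N_n$. The elements of small rank that we use come from Glimm's lemma, as in \cite{RR} and in the recent work of Thiel on ranks of operators (\cite{Th}).

\begin{lemma}\label{small}
Let $A$ be unital, let $h\in M_l(I_k)_+$, and let $\epsilon>0$. Then there are $c_1,\dots,c_p\in M_l(A)_+$ such that $k[c_i]\leq[1]$ for all $i$ and $\|h-\sum_ic_i\|<\epsilon$.
\end{lemma}
\begin{proof}
Let $J$ be the closed ideal generated by $S=\{e\in A_+\mid k[e]\leq[1]\}$. Let $\pi$ be an irreducible representation of dimension at least $k$. By Glimm's lemma (\cite[Proposition 3.10]{RR}), there is a nonzero $^*$-homomorphism $\C_0((0,1])\otimes M_k\to\pi(A)$. Its domain is projective (\cite[Theorem 10.2.1]{Lor}), so it lifts to a $^*$-homomorphism $\varphi$ into $A$. If $\iota$ denotes the identity function on $(0,1]$, then $e=\varphi(\iota\otimes e_{11})$ belongs to $S$ and $\pi(e)\neq0$. Thus every irreducible representation that vanishes on $J$ has dimension less than $k$, and so $I_k\subseteq J$.

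It follows that $h$ is a positive element of the closed ideal of $M_l(A)$ generated by the positive elements $e\otimes e_{11}$, for $e\in S$. It is therefore a limit of finite sums of elements $v^*(e\otimes e_{11})v$, with $e\in S$ and $v\in M_l(A)$. Each of these is Cuntz subequivalent to the corresponding $e$.
\end{proof}

\begin{proposition}\label{exhaust}
Let $A$ be unital, and let $\Delta\subseteq\QT(A)$, $k\geq1$ and $s\geq0$. Assume that $u\leq z$ whenever $u,z\in\Cu(A)$ satisfy $ku\leq[1]$ and $d_\tau(z)>s$ for all $\tau\in\Delta$. Let $a,b\in M_l(A)_+$ be such that
\begin{enumerate}[\rm(i)]
\item $d_\tau(a)+s<d_\tau(b)$ for all $\tau\in\Delta$, and
\item $\pi(a)\preceq\pi(b)$, where $\pi\colon A\to A/I_k$ is the quotient map.
\end{enumerate}
Then $a\preceq b$.
\end{proposition}
\begin{proof}
Assume that $\|a\|\leq1$, and let $\epsilon>0$. By (ii), there is $t\in M_l(A)$ with $\|\pi(a^{1/3}-t^*bt)\|<\epsilon$. Then $h=(a^{1/3}-t^*bt-\epsilon)_+$ belongs to $M_l(I_k)$. Choose $c_1,\dots,c_p$ for $h$ as in Lemma \ref{small}, and put $c_0=t^*bt$. We have
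\[
a^{1/3}\leq c_0+c_1+\dots+c_p+2\epsilon1\,.
\]
Put $a_i=a^{1/3}c_ia^{1/3}$ and $e_j=a_0+\dots+a_j$. Then $a\leq e_p+2\epsilon1$, so $(a-2\epsilon)_+\preceq e_p$ by \eqref{cut}. Further, $k[a_i]\leq[1]$ for $i\geq1$. All the partial sums $e_j$ lie in $\overline{aM_l(A)a}$, and hence $[e_j]\leq[a]$ for every $j$.

We prove by induction that $[e_j]\leq[b]$. This is clear for $j=0$. Suppose that it holds for some $j<p$, and let $u'\ll[e_j]$. Proposition \ref{O5} provides $z\in\Cu(A)$ with
\[
u'+z\leq[b]\leq[e_j]+z\leq[a]+z\,.
\]
By (i), $d_\tau(z)>s$ for all $\tau\in\Delta$. Our assumption now gives $[a_{j+1}]\leq z$, so that $u'+[a_{j+1}]\leq[b]$. Taking the supremum over $u'$, we obtain
\[
[e_{j+1}]\leq[e_j]+[a_{j+1}]\leq[b]\,.
\]
This completes the induction. Thus $(a-2\epsilon)_+\preceq b$ for all $\epsilon>0$, and $a\preceq b$.
\end{proof}

\begin{theorem}\label{reduction}
Let $X$ be a finite dimensional compact metrizable space, let $A$ be a unital $\C(X)$-algebra, and let $s>\sup_x\rc(A_x)$. Suppose that $a,b\in M_\infty(A)_+$ satisfy
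\begin{equation}\label{gap}
d_\tau(a(x))+s<d_\tau(b(x))\quad\text{for all }x\in X\text{ and }\tau\in\QT(A_x)\,.
\end{equation}
Then $a\preceq b$ if and only if the same relation holds between their images in $A/I_k$ for every $k$.
\end{theorem}
\begin{proof}
Only the sufficiency requires a proof. Put $n=\dim X$. Choose $r$ with $\sup_x\rc(A_x)<r<s$, and then $k$ with $N_n/k\leq s-r$. Let $\Delta$ be the set of quasitraces in $\QT(A)$ that factor through a fiber. If $ku\leq[1]$ and $d_\tau(z)>s$ for all $\tau\in\Delta$, then
\[
N_n\,d_\tau(u)+r\leq s<d_\tau(z)\quad\text{for all }\tau\in\Delta\,,
\]
and $u\leq z$ by Proposition \ref{glue}. Hence Proposition \ref{exhaust} applies.
\end{proof}

\begin{corollary}\label{formula}
Let $X$ be a finite dimensional compact metrizable space, and let $A$ be a unital $\C(X)$-algebra. Then
\[
\rc(A)=\max\Big\{\sup_{x\in X}\rc(A_x)\,,\ \sup_{k\geq1}\rc(A/I_k)\Big\}\,.
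\]
\end{corollary}
\begin{proof}
Lemma \ref{quotient}(ii) shows that $\rc(A)$ is at least the right-hand side. If $s$ is larger than the right-hand side, then $A$ has $s$-comparison by Theorem \ref{reduction}.
\end{proof}

\section{Subhomogeneous and commutative algebras}

In this section we study comparison in the quotients $A/I_k$, and we compute the radius of comparison of $\C(Y)$. Both tasks rest on one extension lemma.

Fix $\epsilon>0$. Given positive elements $a,b$ of a unital C$^*$-algebra, we say that an element $T$ is \emph{admissible} for $(a,b)$ if
\[
(\epsilon-a)_++T^*bT
\]
is invertible. Multiplying this element on both sides by $(a-\epsilon)_+$, we see that the existence of an admissible element implies $(a-\epsilon)_+\preceq b$. Admissibility can be tested in irreducible representations. For a positive matrix $\alpha$, let $E(\alpha)$ be its spectral subspace for $[\epsilon,\infty)$. A matrix $T$ is admissible for a pair $(\alpha,\beta)$ of positive matrices exactly when $\beta^{1/2}T$ is injective on $E(\alpha)$.

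\begin{lemma}\label{extend}
Let $g\geq0$ be an integer, let $K$ be a compact Hausdorff space with $\dim K\leq2g+1$, and let $K_0\subseteq K$ be closed. Suppose that $a,b\in\C(K,M_l)_+$ satisfy
\[
\dim E(a(y))+g\leq\rank b(y)\quad\text{for all }y\in K\,.
\]
Then every element of $\C(K_0,M_l)$ that is admissible for $(a|_{K_0},b|_{K_0})$ extends to an element of $\C(K,M_l)$ that is admissible for $(a,b)$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of triples $(\alpha,\beta,T)$ in $(M_l)_+\times(M_l)_+\times M_l$ such that $T$ is admissible for $(\alpha,\beta)$. It is open in this product, and hence completely metrizable. For $y\in K$, let $\Phi(y)$ be the closed subset of $\Omega$ where $(\alpha,\beta)=(a(y),b(y))$.

Each point of $\Omega$ has a basis of neighborhoods of the form $O\times B$, where $O$ is open in $(M_l)_+\times(M_l)_+$ and $B$ is an open ball in $M_l$. Such a set meets $\Phi(y)$ exactly when $(a(y),b(y))\in O$, and then the intersection is convex. Therefore $\Phi$ is lower semicontinuous, and its values form an equi-$LC^{2g}$ family.

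Put $e=\dim E(a(y))$ and $f=\rank b(y)$. The map $T\mapsto b(y)^{1/2}T|_{E(a(y))}$ is a linear surjection onto the space of linear maps from $E(a(y))$ to the range of $b(y)$, and $\Phi(y)$ corresponds to the preimage of the injective maps. So $\Phi(y)$ is homotopy equivalent to the Stiefel manifold $U(f)/U(f-e)$, which is $2(f-e)$-connected. Since $f-e\geq g$, the result follows from Theorem \ref{michael}.
\end{proof}

For recursive subhomogeneous algebras, the following is a theorem of Toms (\cite{Tcomp}; see also \cite{RT} for the commutative case). We need it without separability and without a given decomposition, so we include a proof.

\begin{proposition}\label{subhom}
Let $A$ be unital, and let $a,b\in M_l(A)_+$. Suppose that for each $j\geq1$ there is an integer $g_j\geq0$ such that
\begin{enumerate}[\rm(i)]
\item every trivializing compact subset of $\Prim_j(A)$ has dimension at most $2g_j+1$, and
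\item $\rank\pi(a)+g_j\leq\rank\pi(b)$ for every irreducible representation $\pi$ of $A$ of dimension $j$.
\end{enumerate}
Then, for every $k$, the image of $a$ in $M_l(A/I_k)$ is Cuntz subequivalent to that of $b$.
\end{proposition}
\begin{proof}
Fix $\epsilon>0$. It is enough to find, for each $j$, an element $T\in M_l(A)$ that is admissible for $(a,b)$ in all irreducible representations of $A$ of dimension less than $j$. For $j=1$ there is no condition. Suppose that $T$ has been found for $j$. We will make it admissible at all points of $\Prim_j(A)$ by adding elements of $M_l(I_j)$, which does not affect the representations of smaller dimension.

Let $Z(T)$ be the set of points of $\Prim_j(A)$ at which $T$ is not admissible. The element $h=(\epsilon-a)_++T^*bT$ is invertible modulo $M_l(I_j)$, so $(\delta-h)_+\in M_l(I_j)$ for some $\delta>0$. Hence $Z(T)=\{y\mid\|(\delta-h)_+(y)\|\geq\delta\}$ is compact, and
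\[
Z(T)\subseteq U_1\cup\dots\cup U_p
\]
for some open sets $U_i$ whose closures are compact and trivializing.

Put $K=\overline{U_p}\setminus(U_1\cup\dots\cup U_{p-1})$ and $K_0=K\cap\partial U_p$. The set $K_0$ meets none of the $U_i$, so $T$ is admissible on $K_0$. By Lemma \ref{extend}, $T|_{K_0}$ has an admissible extension $S\in\C(K,M_{lj})$. The function that equals $S-T$ on $K$ and $0$ on $\partial U_p$ is continuous, and it extends to $\overline{U_p}$ by Tietze's theorem. The extension defines an element of $\C_0(U_p,M_{lj})\subseteq M_l(I_j/I_{j+1})$, which we lift to $R\in M_l(I_j)$. Now $T+R$ agrees with $S$ on $K$ and with $T$ outside $U_p$, so
\[
Z(T+R)\subseteq U_1\cup\dots\cup U_{p-1}\,.
\]
After $p$ such steps we arrive at an element that is admissible on all of $\Prim_j(A)$.
\end{proof}

To verify condition (i) above, we have to bound the dimension of a space by its radius of comparison. The first step is due to Phillips (\cite{Ph}), and we give a shortened form of his argument.

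\begin{lemma}\label{finite}
Let $Y$ be a compact Hausdorff space. If $\rc(\C(Y))<\infty$, then $\dim Y<\infty$.
\end{lemma}
\begin{proof}
Suppose that $\C(Y)$ has $r$-comparison for an integer $r$, and put $l=r+3$. Let $\xi\in\C(Y,\mathbb C^l)$ and $\epsilon>0$. Define $\mu=\max\{|\xi|,\epsilon\}$ and $b=1-\mu^{-2}\xi\xi^*\in\C(Y,M_l)_+$. The rank of $b$ is at least $r+2$ everywhere, so $1_{\C(Y)}\preceq b$. Hence there is $\zeta\in\C(Y,\mathbb C^l)$ such that $\eta=b^{1/2}\zeta$ vanishes nowhere, and we may scale it so that $|\eta|\leq\epsilon$. Consider
\[
\xi'=(1-\epsilon/\mu)\xi+\eta\,.
\]
The first summand is zero where $|\xi|\leq\epsilon$, and it is orthogonal to $\eta$ where $|\xi|\geq\epsilon$. Thus $\xi'$ vanishes nowhere, and $|\xi'-\xi|\leq2\epsilon$. By (D2), $\dim Y<2l$.
\end{proof}

\begin{definition}
For a nonempty compact Hausdorff space $Y$, let $c(Y)$ be the supremum of the integers $k\geq0$ for which there are a closed set $K\subseteq Y$ and a vector bundle $V$ over $K$ with $c_k(V)\neq0$ in $H^{2k}(K)$.
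\end{definition}

Chern classes as obstructions to comparison, and products of $2$-spheres as their source, go back to Villadsen (\cite{Vil}). Elliott and Niu used rational Chern classes on closed subsets (\cite{EN}). The next argument detects torsion classes as well.

\begin{lemma}\label{chern}
Let $Y$ be a nonempty compact Hausdorff space with $\dim Y=n<\infty$. Then
\[
\lfloor(n-1)/2\rfloor\leq c(Y)\leq\lfloor n/2\rfloor\,.
\]
\end{lemma}
\begin{proof}
The second inequality holds because closed subsets of $Y$ have no cohomology above degree $n$. For the first, we may assume that $n\geq3$. Put $k=\lfloor(n-1)/2\rfloor$. Let $M=(S^2)^k$ if $n$ is odd, and $M=(S^2)^k\times S^1$ if $n$ is even. Then $M$ embeds as a smooth hypersurface in the interior of the closed unit ball $B\subseteq\mathbb R^n$. Indeed, if a closed manifold $L$ is a hypersurface of $\mathbb R^p\times(0,\infty)$, then $((v,t),z)\mapsto(v,tz)$ embeds $L\times S^q$ as a hypersurface of $\mathbb R^{p+q+1}$, and we can iterate this. The hypersurface $M$ divides $B$ into compact connected manifolds $P$ and $Q$, with $P\cap Q=\partial P=M$ and $\partial Q=M\sqcup S^{n-1}$.

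By (D2), there are a closed set $Y_0\subseteq Y$ and a map $Y_0\to S^{n-1}$ that does not extend to $Y$. Extend it to a map $f\colon Y\to B$. By (D3), the homomorphism $f^*\colon H^n(B,S^{n-1})\to H^n(Y,Y_0)$ is nonzero.

Put $K=f^{-1}(M)$. The Mayer--Vietoris sequences for the closed covers $\{P,Q\}$ of $B$ and $\{f^{-1}(P),f^{-1}(Q)\}$ of $Y$ give a commutative square
\[
\begin{array}{ccc}
H^{n-1}(M)&\longrightarrow&H^n(B,S^{n-1})\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
H^{n-1}(K)&\longrightarrow&H^n(Y,Y_0)\,.
\end{array}
\]
The upper map is surjective, since $H^n(P)\cong H_0(P,M)=0$ and $H^n(Q,S^{n-1})\cong H_0(Q,M)=0$ by Lefschetz duality. Hence $f^*$ does not annihilate the generator of $H^{n-1}(M)\cong\mathbb Z$.

Let $V$ be the direct sum of the pullbacks to $M$ of the Hopf line bundles on the $k$ factors $S^2$. The class $c_k(V)$ generates $H^{n-1}(M)$ if $n$ is odd, and its product with a class of degree one does if $n$ is even. In both cases $c_k(f^*V)\neq0$ in $H^{2k}(K)$.
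\end{proof}

\begin{lemma}\label{bundles}
Let $g\geq0$, and let $K$ be a compact Hausdorff space with $\dim K\leq2g+2$ such that $c_{g+1}$ vanishes on all vector bundles over $K$. If $E$ and $F$ are vector bundles over $K$ of constant ranks $e$ and $e+g$, then $E$ is isomorphic to a subbundle of $F$.
\end{lemma}
\begin{proof}
We may assume that $e\geq1$. A map from $K$ to a finite complex factors, up to homotopy, through the nerve of a finite open cover. Applying this to classifying maps, we see that $E$ and $F$ are the pullbacks of bundles $E'$ and $F'$, of the same ranks, over such a nerve $L$. Choose a bundle $G$ over $L$ such that $E'\oplus G$ is trivial, of rank $t$ say. The class $c_{g+1}(F'\oplus G)$ has image zero in $H^{2g+2}(K)$, which is the direct limit of the cohomology groups of the nerves. After refining the cover, we may therefore assume that $c_{g+1}(F'\oplus G)=0$ and $\dim L\leq2g+2$.

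For a bundle of rank $t+g$, the class $c_{g+1}$ is the obstruction to the existence of $t$ pointwise independent sections over the $(2g+2)$-skeleton (\cite[\S41]{St}). Thus $F'\oplus G\cong E'\oplus G\oplus R$ for a bundle $R$ of rank $g$. The bundles $F'$ and $E'\oplus R$ are then stably isomorphic, and their rank is $e+g\geq\frac12\dim L$. Stably isomorphic bundles of such a rank are isomorphic (\cite[Chapter 9, Theorem 1.5]{Hus}). Pulling back to $K$ finishes the proof.
\end{proof}

\begin{theorem}\label{commutative}
Let $Y$ be a nonempty compact Hausdorff space. Then $\rc(\C(Y))=\infty$ if $\dim Y=\infty$, and otherwise
\[
\rc(\C(Y))=\max\{c(Y)-1,0\}\,.
\]
In particular, $\dim Y\leq2\rc(\C(Y))+4$, and $\rc(\C(Y))=\frac12(\dim Y-3)$ whenever $\dim Y$ is odd and at least $3$.
\end{theorem}
\begin{proof}
By Lemma \ref{finite}, we may assume that $\dim Y<\infty$. Put $g=c(Y)$. Then $\dim Y\leq2g+2$ by Lemma \ref{chern}.

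We first show that $\rc(\C(Y))\geq g-1$, for which we may assume that $g\geq 2$. Choose a closed set $K$ and a bundle $V$ over $K$ with $c_g(V)\neq0$. Passing to a clopen subset of $K$, we can arrange that $V$ has constant rank $f\geq g$. The trivial bundle of rank $f-g+1$ does not embed in $V$, as otherwise $V$ would have the Chern classes of a bundle of rank $g-1$. So $\C(K)$ does not have $r$-comparison for any $r<g-1$. By Lemma \ref{quotient}(ii), neither does $\C(Y)$.

For the reverse inequality, it suffices to prove that $a\preceq b$ whenever $a,b\in\C(Y,M_l)_+$ satisfy $\rank a(y)+g\leq\rank b(y)$ for all $y$. Fix $\epsilon>0$, and put
\[
e(y)=\dim E(a(y))\,,\qquad f(y)=\rank b(y)\,.
\]
The function $e$ is upper semicontinuous, $f$ is lower semicontinuous, and $f-e\geq g$. Hence the set $K=\{y\mid f(y)-e(y)=g\}$ is closed, and both $e$ and $f$ are locally constant on $K$. It follows that the projections onto $E(a(y))$ and onto the range of $b(y)$ depend continuously on $y\in K$. They define vector bundles $E$ and $F$ over $K$.

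Lemma \ref{bundles}, applied on each of the finitely many clopen subsets of $K$ where $e$ is constant, gives an injective bundle map $E\to F$. Extend it by zero on the orthogonal complement of $E$. Since $b(y)^{1/2}$ is injective on the range of $b(y)$, we obtain an admissible element of $\C(K,M_l)$. Let $T$ be any continuous extension of it to $Y$. Admissibility is an open condition, so $T$ is admissible on $\overline U$ for some open set $U\supseteq K$.

On $Y\setminus U$ we have $f-e\geq g+1$, and $\dim(Y\setminus U)\leq2(g+1)+1$. By Lemma \ref{extend}, $T|_{\partial U}$ has an admissible extension to $Y\setminus U$. Together with $T|_{\overline U}$, it defines an admissible element of $\C(Y,M_l)$. Thus $(a-\epsilon)_+\preceq b$, and as $\epsilon$ is arbitrary, $a\preceq b$.

The last two assertions now follow from Lemma \ref{chern}.
\end{proof}

If $\dim Y=2k\geq4$, the theorem says that $\rc(\C(Y))$ equals $k-1$ when some bundle over a closed subset has nonzero $k$th Chern class, and equals $k-2$ otherwise. Both cases occur.

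\begin{example}\label{cubes}
A compact subset of $\mathbb R^n$ has no cohomology in degree $n$, for $n\geq 1$. So $c([0,1]^n)=\lfloor(n-1)/2\rfloor$, and
\[
\rc(\C([0,1]^n))=\lfloor(n-3)/2\rfloor\quad\text{for }n\geq3\,.
\]
In particular, the constant $4$ in Theorem \ref{commutative} cannot be lowered.
\end{example}

\begin{example}
Let $p$ be a prime and $k\geq2$. Let $Y$ be obtained by attaching a $2k$-cell to $S^{2k-1}$ along a map of degree $p$, so that $H^{2k}(Y)=\mathbb Z/p$. A proper closed subset of $Y$ lies in the complement of a small open ball in the top cell, and this complement is homotopy equivalent to $S^{2k-1}$. Since restriction is surjective in the top degree, proper closed subsets have trivial $H^{2k}$. Every bundle over $Y$ is stably a pullback from $Y/S^{2k-1}=S^{2k}$. By Bott's theorem (see \cite{Hus}), the values of $c_k$ on $S^{2k}$ are the multiples of $(k-1)!$. Therefore $\rc(\C(Y))=k-1$ if $p\geq k$, while $\rc(\C(Y))=k-2$ if $p<k$.
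\end{example}

\section{The radius of comparison of a $\C(X)$-algebra}

For a unital C$^*$-algebra $A$, let $m(A)$ be the least dimension of an irreducible representation of $A$, with $m(A)=\infty$ if there is no finite dimensional one. Put
\[
\kappa(n,m)=\frac{\lfloor n/2\rfloor+1}{m}\,,
\]
with the conventions that $\kappa(n,\infty)=0$ for all $n\leq\infty$, and that $\kappa(\infty,m)=\infty$ for finite $m$.

\begin{theorem}\label{main}
Let $X$ be a nonempty compact metrizable space of dimension $n<\infty$, and let $A$ be a unital $\C(X)$-algebra. Put $\rho=\sup_{x\in X}\rc(A_x)$ and $\kappa=\kappa(n,m(A))$.
\begin{enumerate}[\rm(i)]
\item If $s>\rho+\kappa$ and $a,b\in M_\infty(A)_+$ satisfy the fiberwise inequality \eqref{gap}, then $a\preceq b$.
\item We have $\rho\leq\rc(A)\leq\rho+\kappa$. In particular, $\rc(A)=\rho$ if $A$ has no finite dimensional irreducible representations.
\end{enumerate}
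\end{theorem}
\begin{proof}
(i): Put $r=s-\kappa$. Since $r>\rho$, all the fibers have $r$-comparison. In view of Theorem \ref{reduction}, it is enough to verify the conditions of Proposition \ref{subhom} with
\[
g_j=\lfloor jr\rfloor+\lfloor n/2\rfloor+2\,.
\]
Both conditions are vacuous if $j<m(A)$, so let $j\geq m(A)$.

Let $K\subseteq\Prim_j(A)$ be compact and trivializing. The surjection $A\to\C(K,M_j)$ carries the image of $\C(X)$ into the center $\C(K)$, and so it determines a continuous map $p\colon K\to X$. For $x\in p(K)$, put $K_x=p^{-1}(x)$. The algebra $\C(K_x,M_j)$ is a quotient of $A_x$, and hence it has $r$-comparison by Lemma \ref{quotient}(ii). Thus $\rc(\C(K_x))\leq jr$. By Theorem \ref{commutative}, this radius is an integer and $\dim K_x\leq2\lfloor jr\rfloor+4$. Now (D4) gives
\[
\dim K\leq n+2\lfloor jr\rfloor+4\leq2g_j+1\,,
\]
which is the first condition.

Next, let $\pi$ be an irreducible representation of dimension $j$. It factors through a fiber, on which the normalized trace of $M_j$ induces a tracial state. Applying \eqref{gap} to this state, and using that $j\geq m(A)$, we get
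\[
\rank\pi(b)-\rank\pi(a)>jr+j\kappa\geq\lfloor jr\rfloor+\lfloor n/2\rfloor+1=g_j-1\,.
\]
The left-hand side is an integer, so it is at least $g_j$. This is the second condition.

(ii): The first inequality follows from Lemma \ref{quotient}(ii). The second follows from (i), since the quasitraces on the fibers induce quasitraces on $A$.
\end{proof}

For trivial fields, the restrictions on the space can be removed.

\begin{corollary}\label{trivial}
Let $X$ be a nonempty compact Hausdorff space, and let $A$ be a unital C$^*$-algebra. Then
\[
\rc(A)\leq\rc(\C(X)\otimes A)\leq\rc(A)+\kappa(\dim X,m(A))\,.
\]
In particular, if $A$ has no finite dimensional irreducible representations, then $\rc(\C(X)\otimes A)=\rc(A)$.
\end{corollary}
\begin{proof}
The first inequality holds because $A$ is a quotient of $\C(X,A)$. For the second, we may assume that the right-hand side is finite. Let $s$ be larger than it, and let $a,b\in\C(X,M_l(A))_+$ satisfy $d_\tau(a)+s<d_\tau(b)$ for all $\tau\in\QT(\C(X,A))$. Given $\epsilon>0$, Lemma \ref{compact} provides $0<\delta<\epsilon$ such that
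\[
d_\tau((a-\epsilon)_+)+s<d_\tau((b-2\delta)_+)\quad\text{for all }\tau\in\QT(\C(X,A))\,.
\]

Choose a finite open cover of $X$, of multiplicity at most $\dim X+1$, on whose members $a$ and $b$ vary by less than $\delta$. A subordinate partition of unity defines a map from $X$ to the nerve of the cover. Its image $X'$ is compact, metrizable and finite dimensional, and $\dim X'\leq\dim X$. Regard $\C(X',A)$ as a subalgebra of $\C(X,A)$. The partition of unity also yields $a',b'\in\C(X',M_l(A))_+$ with $\|a-a'\|\leq\delta$ and $\|b-b'\|\leq\delta$. By \eqref{cut}, in $\C(X,M_l(A))$ we have
\[
(a-3\epsilon)_+\preceq(a'-2\epsilon)_+\preceq(a-\epsilon)_+\,,\qquad(b-2\delta)_+\preceq(b'-\delta)_+\preceq b\,.
\]
As $X\to X'$ is surjective, the elements $(a'-2\epsilon)_+$ and $(b'-\delta)_+$ satisfy \eqref{gap} at all points of $X'$. Theorem \ref{main}(i), applied to $\C(X',A)$, gives $(a'-2\epsilon)_+\preceq(b'-\delta)_+$. Hence $(a-3\epsilon)_+\preceq b$ for all $\epsilon>0$, and $a\preceq b$.
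\end{proof}

Since $\kappa(n,m)\leq\frac n2+1$, we obtain the conjecture of Phillips.

\begin{corollary}\label{phillips}
Let $A$ be a stably finite unital C$^*$-algebra, and let $X$ be a nonempty compact metric space. Then
\[
\rc(A)\leq\rc(\C(X)\otimes A)\leq\rc(A)+\tfrac12\dim X+1\,.
\]
\end{corollary}

We end by examining the sharpness of these results.

\begin{remark}
Let $A=\C([0,1]^4,M_m)$ and $X=[0,1]^n$. By Example \ref{cubes},
\[
\rc(A)=0\quad\text{and}\quad\rc(\C(X)\otimes A)=\lceil n/2\rceil/m\,.
\]
So the upper bounds in Theorem \ref{main} and Corollary \ref{trivial} are attained whenever $n$ is odd, and \eqref{conj} fails without an additive constant. For even $n$ this example falls short of the bound by $1/m$, and we have not determined the best constant for even $n\geq2$.
\end{remark}

\begin{remark}
If $m=m(A)$ is finite, then $\C(X,M_m)$ is a quotient of $\C(X)\otimes A$, and Theorem \ref{commutative} gives $\rc(\C(X)\otimes A)\geq(\dim X-4)/2m$. Thus, when $\rc(A)<\infty$, the equality $\rc(\C(X)\otimes A)=\rc(A)$ holds for all $X$ if and only if $A$ has no finite dimensional irreducible representations.
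\end{remark}

\begin{remark}
For nontrivial fields, the equality in Theorem \ref{main}(ii) needs $X$ to be finite dimensional. This is shown by a variant of the examples in \cite[Section 4]{HRW}. Let $X_j$ be the complex projective space of complex dimension $j2^j$. Let $L_j$ be its tautological line bundle, put $t_j=c_1(L_j)$, and let $\theta$ denote the trivial line bundle. The infinite tensor product $A$ of the algebras $\mathrm{End}(\theta\oplus L_j)$ is a continuous field over $\prod_jX_j$. Its fibers are isomorphic to $M_{2^\infty}$, so they have radius of comparison zero.

Fix $k\geq 1$, and let $p$ and $q$ be the projections onto $\theta$ and $L_k$ in the $k$th factor. Every element of $\QT(A)$ takes the value $\frac12$ on both. If $[p]\leq k[q]$, then this already holds in the tensor product of the first $J$ factors for some $J\geq k$. There the range of $p$ has a nowhere vanishing section, so the Euler class of $k$ copies of the range of $q$ must vanish. This class is
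\[
\prod_{k\in S\subseteq\{1,\dots,J\}}\Big(\sum_{j\in S}t_j\Big)^k\,.
\]
It contains the monomial $\prod_St_{\max S}^k$ with coefficient one. In this monomial $t_j$ has exponent at most $j2^j$, so the class is nonzero. Hence $[p]\not\leq k[q]$, and $\rc(A)\geq(k-1)/2$. As $k$ is arbitrary, $\rc(A)=\infty$.
\end{remark}

\end{document}
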